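\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\sm}{\smallsetminus}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{\bf\boldmath A short construction of rings of integers\\ of type $K(\pi,1)$}
\author{Claude}
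\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of A.~Schmidt's theorem that an open subscheme of $\Spec(\cO_k)$ becomes a $K(\pi,1)$ for $p$ after the removal of finitely many suitable tame primes. An induction on one long exact cohomology sequence takes the place of the theory of mild pro-$p$-groups, and the arithmetic part reduces to the choice of four characters. No assumption on the class number or on the roots of unity in $k$ is needed.
\end{abstract}

\section{Introduction}

Let $p$ be a prime number. A connected noetherian scheme $Y$ is a `$K(\pi,1)$ for $p$' if the $p$-completion of its \'etale homotopy type has no homotopy in degrees $\geq 2$. The \'etale cohomology of $Y$ with values in $\F_p$ is then the cohomology of its pro-$p$ fundamental group.

Let $k$ be a number field, $X=\Spec(\cO_k)$ and $S$ a finite set of primes of $k$. Primes are always nonarchimedean, and we call $\p$ \emph{tame} if $N(\p)\equiv 1\bmod p$. Throughout, $p$ is odd or $k$ is totally imaginary. The pro-$p$ fundamental group of $X\sm S$ is the Galois group $G_S(p)$ of the maximal $p$-extension of $k$ unramified outside $S$.

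For $k=\Q$, Labute \cite{La} found the first sets $S$ of tame primes for which $G_S(p)$ has cohomological dimension~$2$, and Schmidt \cite{S1} established the $K(\pi,1)$-property in these examples. In \cite{S2}, Schmidt conjectured that over any $k$ the property can be reached by adding to $S$ finitely many primes from a given set of density one. Our aim is a simple proof of the following statement, in which
\[
d=\dim_{\F_p}\cO_k^\times/p+\dim_{\F_p}\Cl(k)/p .
\]

\begin{itheorem}\label{main}
Let $k$ be a number field and $p$ a prime number, with $k$ totally imaginary if $p=2$. Let $S$ be a finite set of primes of $k$. Let $T$ be a set of primes containing all tame primes outside a set of Dirichlet density zero, for example a set of density one. Then there is a set $T_1\subset T$ of at most $2d+4$ tame primes such that $X\sm(S\cup T_1)$ is a $K(\pi,1)$ for $p$.
\end{itheorem}

The main theorem of \cite{S2} (Theorem~1 there, or its sharper form Theorem~6.2) is this statement, without the bound, in the case that $\mu_p\not\subset k$, $p\nmid\#\Cl(k)$ and no prime of $S$ divides $p$. Schmidt later removed these three restrictions for odd $p$, as part of a stronger theorem on marked arithmetic curves \cite{S3}. Bounds independent of $S$ are also known. Forr\'e and G\"artner \cite{FG} gave one for $k=\Q$. For $\mu_p\not\subset k$ and a set $S$ of at least two tame primes, Feuerpfeil, Hamza and Lim \cite{FHL} reach cohomological dimension~$2$ with $2d+2$ additional primes, for the quotient group in which a set of primes generating the $p$-class group splits completely.

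All these proofs show that a Galois group is \emph{mild}. One chooses a presentation, proves that the initial forms of the relations are a strongly free sequence in a graded algebra, and applies Labute's theorem that this forces cohomological dimension~$2$. Schmidt turned this method into a criterion on cup products (\cite{S2}, Theorem~5.5). Labute and Min\'a\v c \cite{LM} extended the criterion to $p=2$, Forr\'e \cite{Fo} simplified the underlying algebra, and G\"artner \cite{Ga} and Efrat \cite{Ef} generalized it, in each case within the theory of mild groups. In \cite{S2}, a further argument, the removal of the `$h^2$-defect', is needed to pass from the group to the scheme.

The proof below is simpler in two respects.
\begin{itemize}
\item We keep Schmidt's condition on cup products, but impose it on the scheme and deduce the $K(\pi,1)$-property directly, in half a page (Proposition~\ref{crit}). No presentations, graded algebras or strongly free sequences occur, and there is no $h^2$-defect to remove.
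\item We verify the condition with a two-dimensional space of characters, however large $S$ is. The class group needs no separate treatment, so marked curves and linking numbers do not appear.
\end{itemize}
Besides the formal properties of \'etale cohomology, we use class field theory, local and Artin--Verdier duality and \v Cebotarev's density theorem, all of which are also used in \cite{S2} and \cite{S3}. No result of the papers discussed above is used. The idea of spanning $H^2$ by cup products with few nonzero local components is taken from \cite{S2},~\S6 and \cite{S3}.

\medskip
Section~\ref{sec:crit} contains the criterion. In section~\ref{sec:dual} we recall the duality theorems, and in section~\ref{sec:one} we use them to produce characters. Section~\ref{sec:proof} proves Theorem~\ref{main} for $\mu_p\not\subset k$, which includes the main theorem of \cite{S2}. The last section deals with the remaining case.

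\section{\boldmath A criterion for the $K(\pi,1)$-property}\label{sec:crit}

Cohomology is \'etale cohomology, with values in $\F_p$ if no coefficients are written. For subspaces $V,W$ of cohomology groups, $V\cup W$ denotes the span of the products $v\cup w$.

Let $Y$ be a connected noetherian scheme, $\widetilde Y\to Y$ its universal pro-$p$-covering and $G$ the Galois group of this covering. We view discrete $G$-modules as sheaves on $Y$. By \cite{AM}, (4.3), $Y$ is a $K(\pi,1)$ for $p$ if and only if $H^i(G,N)\to H^i(Y,N)$ is bijective for all $i$ and all finite $p$-primary $G$-modules $N$. By the Hochschild--Serre spectral sequence, this holds if $H^i(\widetilde Y)=0$ for all $i\geq1$.

Let $M$ be the $G$-module of continuous functions $G\to\F_p$. As a sheaf, it is the direct limit of the direct images of $\F_p$ from the finite layers of $\widetilde Y\to Y$. Hence
\[
H^i(Y,M)=H^i(\widetilde Y).
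\]
In particular $H^1(Y,M)=0$, because $\widetilde Y$ has no connected cyclic covering of degree $p$.

\begin{proposition}\label{crit}
Assume that $H^i(Y)=0$ for $i\geq3$, and that there is a subspace $V\subset H^1(Y)$ with
\[
V\cup V=0\qquad\text{and}\qquad V\cup H^1(Y)=H^2(Y).
\]
Then $Y$ is a $K(\pi,1)$ for $p$.
\end{proposition}

\begin{proof}
Define submodules of $M$ by $M_1=M^G=\F_p$ and $M_{n+1}/M_n=(M/M_n)^G$. Their union is $M$, since $M$ is a union of finite modules and the pro-$p$-group $G$ acts unipotently on each of these. By d\'evissage, $H^i(Y,M)=0$ for $i\geq3$. We show by induction that
\[
H^2(Y,M_n)=V\cup H^1(Y,M_n). \leqno(*)_n
\]
In the limit this gives $H^2(Y,M)=V\cup H^1(Y,M)=0$, which proves the proposition.

Assertion $(*)_1$ holds by assumption. Assume $(*)_n$ and put $Q=M_{n+1}/M_n$. This is a trivial module, so $H^i(Y,Q)=H^i(Y)\otimes Q$. Since $H^1(Y,M)=0$, the boundary map
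\[
\partial\colon Q=H^0(Y,M/M_n)\longrightarrow H^1(Y,M_n)
\]
is surjective. It is also the first boundary map of $0\to M_n\to M_{n+1}\to Q\to0$, whose cohomology sequence continues with
\[
H^1(Y,M_{n+1})\xrightarrow{\rho_1}H^1(Y,Q)\xrightarrow{\partial}H^2(Y,M_n)\to H^2(Y,M_{n+1})\xrightarrow{\rho_2}H^2(Y,Q).
\]
For $\chi\in H^1(Y)$ and $x\in Q$ we have $\partial(\chi\otimes x)=-\chi\cup\partial x$. Therefore
\[
\partial(V\otimes Q)=V\cup H^1(Y,M_n)=H^2(Y,M_n).
\]
By exactness, $\rho_2$ is injective and $H^1(Y,Q)=V\otimes Q+\operatorname{im}\rho_1$. Now take the cup product with $V$. The two assumptions on $V$ give
\[
H^2(Y,Q)=V\cup H^1(Y,Q)=V\cup\operatorname{im}\rho_1=\rho_2\big(V\cup H^1(Y,M_{n+1})\big).
\]
As $\rho_2$ is injective, $(*)_{n+1}$ follows.
\end{proof}

\noindent
{\bf Remark:} The filtration $(M_n)$ is dual to the filtration of $\F_p[[G]]$ by the powers of the augmentation ideal, which is familiar from the Golod--\v Safarevi\v c theorem and from the theory of mild groups. The saving comes from never having to determine its graded pieces.

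\section{Review of local and global duality}\label{sec:dual}

Let $\p$ be a prime of $k$ and let $\nu_\p\colon k_\p^\times\to\F_p$ be the valuation modulo $p$. Local class field theory identifies $H^1(k_\p)$ with $\Hom(k_\p^\times,\F_p)$, and the unramified classes with the multiples of $\nu_\p$. We call a class \emph{inert} if it is unramified and nonzero. We need three standard facts.
\begin{itemize}
\item[(L1)] The cup product of two unramified classes is zero.
\item[(L2)] $H^2(k_\p)\cong\mu_p(k_\p)^\vee$, and $\alpha\cup H^1(k_\p)=H^2(k_\p)$ for every nonzero $\alpha\in H^1(k_\p)$.
\item[(L3)] If $\p$ is tame, then $H^2(k_\p)$ is one-dimensional, and is spanned by the product of any inert class with any ramified class.
\end{itemize}
Here $\vee$ denotes the dual vector space. (L1) holds because $H^2(\widehat\Z,\F_p)=0$, and (L2) is local duality (\cite{NSW}, Theorem~7.2.6). They imply (L3), since for tame $\p$ we have $\mu_p\subset k_\p$ and $\dim H^1(k_\p)=2$.

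\medskip
Let $\Sigma$ be a finite set of primes and $Y=X\sm\Sigma$. The group $H^1(Y)\subset H^1(k)$ consists of the characters unramified outside $\Sigma$. We write $x_\p$ for the restriction of a global class $x$ to $k_\p$, and put
\[
E_\Sigma=\{a\in k^\times/k^{\times p}\mid \nu_\p(a)=0\text{ for all }\p\notin\Sigma\}.
\]
The group $E_\varnothing$ is an extension of the $p$-torsion of $\Cl(k)$ by $\cO_k^\times/p$. So it has dimension $d$, and every $E_\Sigma$ is finite.

The Artin--Verdier duality theorem (\cite{Mi}, II, Theorem~3.1) states that
\[
H^i_c(Y,\F_p)\times\Ext^{3-i}_Y(\Z/p\Z,\G_m)\longrightarrow H^3_c(Y,\G_m)\cong\Q/\Z
\]
is a perfect pairing of finite groups for all $i$. It does not require $p$ to be invertible on $Y$. We have $\Hom_Y(\Z/p\Z,\G_m)=\mu_p(k)$, and the divisor sequence together with Hilbert's Theorem~90 gives $\Ext^1_Y(\Z/p\Z,\G_m)=E_\Sigma$. By our standing assumption, the archimedean places do not contribute to the long exact sequence for cohomology with compact support (\cite{Mi}, II, Proposition~2.3). This sequence therefore reads
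\begin{equation}\label{AV}
\begin{split}
H^1(Y)\to\bigoplus_{\p\in\Sigma}H^1(k_\p)&\xrightarrow{\lambda_\Sigma}E_\Sigma^\vee\to H^2(Y)\\
&\to\bigoplus_{\p\in\Sigma}H^2(k_\p)\to\mu_p(k)^\vee\to H^3(Y)\to0,
\end{split}
\end{equation}
and $H^i(Y)=0$ for $i\geq4$. Up to sign, the two maps leaving the direct sums are dual to the localization maps of $E_\Sigma$ and of $\mu_p(k)$. Thus we may take
\[
\lambda_\Sigma\big((\alpha_\p)_\p\big)(a)=\sum_{\p\in\Sigma}\alpha_\p(a),
\]
and, as $\mu_p(k)\to\mu_p(k_\p)$ is injective,
\begin{equation}\label{H3}
H^i(X\sm\Sigma)=0\quad\text{for }i\geq3\text{ and }\Sigma\neq\varnothing.
\end{equation}

\section{Adding one prime}\label{sec:one}

The arguments of this section are of a well-known type. Lemma~\ref{lift} is a variant of the theorem of Gras and Munnier \cite{GM}, and for the use of \v Cebotarev's theorem compare \cite{S2},~\S6 and \cite{FHL}.

\begin{lemma}\label{lift}
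Let $\q\notin\Sigma$. Assume that $\alpha=(\alpha_\p)\in\bigoplus_{\p\in\Sigma}H^1(k_\p)$ and $\beta\in H^1(k_\q)$ satisfy $\lambda_\Sigma(\alpha)+\beta|_{E_\Sigma}=0$. Then there is a $\chi\in H^1(X\sm(\Sigma\cup\{\q\}))$ such that $\chi_\p=\alpha_\p$ for all $\p\in\Sigma$ and $\chi_\q-\beta$ is unramified.
\end{lemma}

\begin{proof}
Put $\Sigma'=\Sigma\cup\{\q\}$. The linear form $\lambda_{\Sigma'}(\alpha,\beta)$ on $E_{\Sigma'}$ vanishes on $E_\Sigma$, which is the kernel of $\nu_\q$. So it equals $c\,\nu_\q$ for some $c\in\F_p$. By \eqref{AV}, the family $(\alpha,\beta-c\,\nu_\q)$ comes from $H^1(X\sm\Sigma')$.
\end{proof}

We borrow the following term from \cite{S2}.

\begin{definition}
A finite set of primes $A$ is \emph{$p$-large} if $E_\varnothing\to\prod_{\p\in A}k_\p^\times/k_\p^{\times p}$ is injective.
\end{definition}

A finite set containing a $p$-large set is $p$-large.

\begin{lemma}\label{large}
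Let $A$ be $p$-large.
\begin{itemize}
\item[\rm(i)] The map $H^2(X\sm A)\to\bigoplus_{\p\in A}H^2(k_\p)$ is injective.
\item[\rm(ii)] For every $\q\notin A$, the map $H^1(X\sm(A\cup\{\q\}))\to H^1(k_\q)/\F_p\nu_\q$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $E_A\to\prod_{\p\in A}k_\p^\times/k_\p^{\times p}$ lies in $E_\varnothing$, hence is zero. Dually, $\lambda_A$ is surjective. Now (i) follows from \eqref{AV} and (ii) from Lemma~\ref{lift}.
\end{proof}

From now on $T$ is a set of primes as in Theorem~\ref{main}. The condition on $T$ is preserved when finitely many primes are removed.

\begin{lemma}\label{ceb}
For every $f\in E_\Sigma^\vee$ there are a tame prime $\q\in T\sm\Sigma$ and a ramified class $\beta\in H^1(k_\q)$ with $\beta|_{E_\Sigma}=f$. If $\mu_p\not\subset k$ and $\theta_1,\dots,\theta_n\in H^1(X\sm\Sigma)$ are linearly independent, then the values $\theta_j(\Frob_\q)\in\F_p$ can be prescribed as well.
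\end{lemma}

\begin{proof}
Put $K=k(\mu_p,\sqrt[p]{E_\Sigma})$. As $[k(\mu_p):k]$ is prime to $p$, Kummer theory gives $\Gal(K|k(\mu_p))=\Hom(E_\Sigma,\mu_p)$. Choose $\sigma$ in this group with $\ker\sigma=\ker f$. The primes of $k$ not dividing $p$ which are unramified in $K$ and have $\sigma$ as a Frobenius element are tame, and by \v Cebotarev's theorem they have positive density. Let $\q\in T\sm\Sigma$ be one of them, and let $U_\q$ be the unit group of $k_\q$. Then $E_\Sigma$ maps to the line $U_\q/U_\q^p\subset k_\q^\times/k_\q^{\times p}$ with kernel $\ker\sigma=\ker f$. Hence $f$ is induced by a nonzero linear form on this line (by any such form if $f=0$). Take for $\beta$ an extension of this form to $k_\q^\times/k_\q^{\times p}$.

If $\mu_p\not\subset k$, some element of $\Gal(K|k)$ acts on $\Hom(E_\Sigma,\mu_p)$ by a scalar $\neq1$. So the maximal abelian subextension of $K|k$ is $k(\mu_p)$. Hence $K$ is linearly disjoint from the extension $L|k$ with group $\F_p^n$ cut out by the $\theta_j$, and we can apply \v Cebotarev's theorem to $KL|k$ instead.
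\end{proof}

\begin{corollary}\label{char}
\begin{itemize}
\item[\rm(i)] $T$ contains a $p$-large set of at most $d$ tame primes.
\item[\rm(ii)] Let classes $\alpha_\p\in H^1(k_\p)$, $\p\in\Sigma$, be given. Then there are a tame prime $\q\in T\sm\Sigma$ and a character $\chi\in H^1(X\sm(\Sigma\cup\{\q\}))$, ramified at $\q$, with $\chi_\p=\alpha_\p$ for all $\p\in\Sigma$. If $\mu_p\not\subset k$, we can also prescribe the values at $\Frob_\q$ of given linearly independent elements of $H^1(X\sm\Sigma)$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Lemma~\ref{ceb} to each member of a basis of $E_\varnothing^\vee$. For (ii), apply it to $f=-\lambda_\Sigma(\alpha)$ and use Lemma~\ref{lift}.
\end{proof}

\section{\boldmath Construction of $K(\pi,1)$'s}\label{sec:proof}

We look for four characters with the following local components. Here `nr' means unramified, and $*$ means that there is no condition.
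\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cc}
 &\p\in A_1&\q_1&\p\in A_2&\q_2\\ \hline
\chi_1&\text{inert}&\text{ramified}&0&0\\
\chi_2&0&0&\text{inert}&\text{ramified}\\ \hline
\eta_1&*&*&\text{nr}&\text{inert}\\
\eta_2&\text{nr}&\text{inert}&*&*
\end{array}
\end{equation}

\begin{lemma}\label{span}
Let $\Sigma_0=A_1\sqcup\{\q_1\}\sqcup A_2\sqcup\{\q_2\}$, where $A_1,A_2$ are $p$-large and $\q_1,\q_2$ are tame. Let $\Sigma\supset\Sigma_0$ be finite, let $\chi_1,\chi_2,\eta_1,\eta_2\in H^1(X\sm\Sigma)$ satisfy \eqref{table}, and let $V$ be the span of $\chi_1,\chi_2$. Then the localization map
\[
V\cup H^1(X\sm\Sigma)\longrightarrow\bigoplus_{\p\in\Sigma_0}H^2(k_\p)
\]
is surjective.
\end{lemma}

\begin{proof}
By (L1) and (L3), $\chi_1\cup\eta_2$ is nonzero at $\q_1$ and zero at the other primes of $\Sigma_0$. So the image contains the summand $H^2(k_{\q_1})$.

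Let $\p\in A_1$, and let $\psi$ run through $H^1(X\sm(A_2\cup\{\p\}))$. By (L1), $\chi_1\cup\psi$ is zero at all primes of $\Sigma_0$ other than $\p$ and $\q_1$. By Lemma~\ref{large}(ii) for $A_2$, together with (L1) and (L2), its $\p$-component runs through all of $H^2(k_\p)$. So the image contains the summand $H^2(k_\p)$. Interchanging the indices $1$ and $2$ gives the remaining summands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $\mu_p\not\subset k$]
Using Corollary~\ref{char}(i), choose disjoint sets $A_1,A_2\subset T\sm S$ of tame primes, each made up of a $p$-large set of at most $d$ primes and one further prime. By Lemma~\ref{large}(ii) there are nonzero characters $\eta_i\in H^1(X\sm A_i)$, $i=1,2$. Now replace $A_1$ by $A_1\cup S$.

Corollary~\ref{char}(ii) for the set $A_1\cup A_2$ gives a tame prime $\q_1\in T$ and a character $\chi_1$ which is inert on $A_1$, zero on $A_2$ and ramified exactly at $\q_1$. We prescribe $\eta_2(\Frob_{\q_1})=1$.

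The same corollary for $A_1\cup A_2\cup\{\q_1\}$ gives a tame prime $\q_2\in T$ and a character $\chi_2$ which is zero on $A_1\cup\{\q_1\}$, inert on $A_2$ and ramified exactly at $\q_2$. This time we prescribe $\eta_1(\Frob_{\q_2})=1$ and $\chi_1(\Frob_{\q_2})=0$. We may do so because $\eta_1$ and $\chi_1$ are linearly independent: $\eta_1$ is nonzero and unramified at $\q_1$, while $\chi_1$ is ramified there.

Thus \eqref{table} holds. Put $\Sigma=A_1\cup A_2\cup\{\q_1,\q_2\}$ and $Y=X\sm\Sigma$, and let $V$ be the span of $\chi_1,\chi_2$. By Lemma~\ref{large}(i), a class in $H^2(Y)$ is determined by its components in $\Sigma$. Hence $V\cup H^1(Y)=H^2(Y)$ by Lemma~\ref{span}. At each prime of $\Sigma$ one of $\chi_1,\chi_2$ vanishes, so $\chi_1\cup\chi_2=0$. Since $p$ is odd, the cup product on $H^1(Y)$ is alternating, and we get $V\cup V=0$. By \eqref{H3} and Proposition~\ref{crit}, $Y$ is a $K(\pi,1)$ for $p$. The set $T_1=\Sigma\sm S$ has at most $2d+4$ elements.
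\end{proof}

\noindent
{\bf Remark:} If $S$ contains two tame primes, they can serve as the further primes in $A_1$ and $A_2$, and the rest of $S$ is added to $A_1$. Then $\#T_1\leq 2d+2$, which is the number of primes used in \cite{FHL}.

\section{\boldmath The case $\mu_p\subset k$}

If $\mu_p\subset k$, the Frobenius elements in Corollary~\ref{char}(ii) can no longer be prescribed. With the help of one auxiliary prime, the reciprocity law supplies the missing entries of \eqref{table}. The argument includes $p=2$.

\begin{proof}[Proof of Theorem~\ref{main} for $\mu_p\subset k$]
Choose disjoint $p$-large sets $A_1,A_2\subset T\sm S$ of at most $d$ tame primes each, and replace $A_1$ by $A_1\cup S$. Let $\fr\in T$ be a tame prime outside $A_1\cup A_2$. By Lemma~\ref{large}(ii) there are characters $\eta_i\in H^1(X\sm(A_i\cup\{\fr\}))$ ramified at $\fr$. Two applications of Corollary~\ref{char}(ii) give new tame primes $\q_1,\q_2\in T$ and characters $\chi_1,\chi_2$ such that
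\begin{itemize}
\item $\chi_1$ is inert on $A_1\cup\{\fr\}$, zero on $A_2$ and ramified exactly at $\q_1$,
\item $\chi_2$ is inert on $A_2\cup\{\fr\}$, zero on $A_1\cup\{\q_1\}$ and ramified exactly at $\q_2$.
\end{itemize}
Put $\Sigma_0=A_1\cup A_2\cup\{\q_1,\q_2\}$, $\Sigma=\Sigma_0\cup\{\fr\}$ and $Y=X\sm\Sigma$, and let $V$ be the span of $\chi_1,\chi_2$. Each of the maps $H^2(k_\p)\to\mu_p(k)^\vee$ in \eqref{AV} is now bijective. Together with Lemma~\ref{large}(i), this shows:
\[
\text{a nonzero class in $H^2(Y)$ is nonzero at two or more primes of $\Sigma$.}\leqno(\dagger)
\]

By (L1), $\chi_i\cup\chi_i$ vanishes outside $\q_i$, and $\chi_1\cup\chi_2$ vanishes outside $\q_2$. So $V\cup V=0$ by $(\dagger)$. In particular, (L3) shows that the unramified class $(\chi_1)_{\q_2}$ is zero.

Next, $\chi_1\cup\eta_2$ vanishes on $A_1\cup A_2\cup\{\q_2\}$ and is nonzero at $\fr$ by (L3). By $(\dagger)$ it is nonzero at $\q_1$. Hence $\eta_2$, which is unramified at $\q_1$, is inert there. In the same way, $\eta_1$ is inert at $\q_2$.

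Thus \eqref{table} holds. By $(\dagger)$, $H^2(Y)$ injects into $\bigoplus_{\p\in\Sigma_0}H^2(k_\p)$, so Lemma~\ref{span} gives $V\cup H^1(Y)=H^2(Y)$. By \eqref{H3} and Proposition~\ref{crit}, $Y$ is a $K(\pi,1)$ for $p$. The set $T_1=\Sigma\sm S$ has at most $2d+3$ elements.
\end{proof}

\begin{thebibliography}{NSW}

\bibitem[AM]{AM} M.~Artin, B.~Mazur, {\it \'Etale homotopy}. Lecture Notes in Math.\ 100, Springer 1969.

\bibitem[Ef]{Ef} I.~Efrat, {\it Mild pro-$p$ groups and ordered monoids}. arXiv:2604.25789 (2026).

\bibitem[FHL]{FHL} J.~Feuerpfeil, O.~Hamza, D.~Lim, {\it Tame Galois groups, linking numbers and mildness}. arXiv:2606.01083 (2026).

\bibitem[Fo]{Fo} P.~Forr\'e, {\it Strongly free sequences and pro-$p$-groups of cohomological dimension~$2$}. J.~reine angew.\ Math.\ {\bf 658} (2011), 173--192.

\bibitem[FG]{FG} P.~Forr\'e, J.~G\"artner, {\it A remark on the existence of $K(\pi,1)$'s over the rationals}. Preprint, 2009.

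\bibitem[Ga]{Ga} J.~G\"artner, {\it Higher Massey products in the cohomology of mild pro-$p$-groups}. J.~Algebra {\bf 422} (2015), 788--820.

\bibitem[GM]{GM} G.~Gras, A.~Munnier, {\it Extensions cycliques $T$-totalement ramifi\'ees}. Publ.\ Math.\ Besan\c con (1998).

\bibitem[La]{La} J.~Labute, {\it Mild pro-$p$-groups and Galois groups of $p$-extensions of $\Q$}. J.~reine angew.\ Math.\ {\bf 596} (2006), 155--182.

\bibitem[LM]{LM} J.~Labute, J.~Min\'a\v c, {\it Mild pro-$2$-groups and $2$-extensions of $\Q$ with restricted ramification}. J.~Algebra {\bf 332} (2011), 136--158.

\bibitem[Mi]{Mi} J.~S.~Milne, {\it Arithmetic duality theorems}. 2nd ed., BookSurge 2006.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, {\it Cohomology of number fields}. 2nd ed., Grundlehren der math.\ Wiss.\ 323, Springer 2008.

\bibitem[S1]{S1} A.~Schmidt, {\it Circular sets of prime numbers and $p$-extensions of the rationals}. J.~reine angew.\ Math.\ {\bf 596} (2006), 115--130.

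\bibitem[S2]{S2} A.~Schmidt, {\it Rings of integers of type $K(\pi,1)$}. Doc.\ Math.\ {\bf 12} (2007), 441--471. arXiv:0705.3372.

\bibitem[S3]{S3} A.~Schmidt, {\it \"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer Kurven}. J.~reine angew.\ Math.\ {\bf 640} (2010), 203--235. English version: arXiv:0806.1863.

\end{thebibliography}
\end{document}
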